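\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf\Large Gel'fand's inverse problem for quantum graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of recovering a compact metric graph and a Schr\"odinger potential on it from spectral data. The problem is solved for trees. In the presence of cycles, the known results on the potential require a special geometry, magnetic fluxes, or additional spectra attached to the cycles. We treat all simple graphs with rationally independent edge lengths and standard vertex conditions. We prove that the eigenvalues and the values of the eigenfunctions at a \emph{single} vertex determine the graph, and that they determine every integrable potential which is known in an arbitrarily small neighbourhood of the vertices. In particular, Borg's two-spectra theorem holds in this class, whatever the number of cycles. The hypothesis on the potential cannot be omitted on any graph with a cycle, even if all vertices are observed. The proof transfers the method of extreme points, introduced by Bl{\aa}sten, Isozaki, Lassas and Lu for discrete graphs, to the lattice generated by the edge lengths.
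\end{abstract}

\section{Introduction}

This paper is about Gel'fand's inverse spectral problem for Schr\"odinger operators on compact metric graphs. We observe the eigenvalues, together with the values of the normalized eigenfunctions at one vertex, and ask for the graph and the potential.

On an interval, the answer is the theorem of Borg and Marchenko \cite{Borg,Mar}: the Neumann eigenvalues of $-\partial_x^2+q$ and the values of the eigenfunctions at one endpoint determine $q$. On a metric graph $\Gamma$ with vertex set $V$, the corresponding eigenvalue problem is
\begin{equation}\label{eig}
-\partial_x^2\phi_j+q\phi_j=\lambda_j\phi_j\ \text{ on the edges},\qquad \phi_j\in C(\Gamma),\qquad \partial\phi_j(v)=0\ \text{ for }v\in V.
\end{equation}
Here $\partial\phi(v)$ is the sum of the derivatives of $\phi$ at $v$ along the edges leaving $v$. For trees, data at the leaves determine $\Gamma$ and $q$, because the edges can be recovered and removed one after another. This procedure stops at the first cycle. Beyond that point, echoes from different edges reach the observer at the same time, and a change of the potential on one edge may be compensated on another.

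Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL} overcame a similar difficulty for discrete graphs. They call a point of a finite set \emph{extreme} if it is the unique nearest point of the set from some observer. The first arrival from an extreme point cannot be cancelled, so a set with an extreme point is visible. On a metric graph this argument fails as it stands, since the support of a perturbation is not finite and ties between distances are unavoidable.

We show that the argument does work in the lattice generated by the edge lengths. Two potentials with the same data give rise to a \emph{finite} set of point reflectors which is invisible to first order. If the lengths are rationally independent, this invisibility is an algebraic identity. It therefore persists when the lengths are replaced by auxiliary ones. We choose these so that one path of the graph carries the extreme reflectors and has a unique nearest point from the observer. The contribution of this path cannot be cancelled.

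\subsection{Metric graphs}

\begin{definition}[Pointed metric graph]
A \emph{pointed metric graph} $\Gamma=(V,E,\ell,o)$ consists of a finite connected graph $(V,E)$ with $E\neq\emptyset$, a vector $\ell=(\ell_e)_{e\in E}$ of positive lengths, and a vertex $o$. The edge $e$ is identified with $[0,\ell_e]$. A \emph{potential} is a real-valued function $q\in L^1(\Gamma)$.
\end{definition}

\begin{assumption}\label{A}
The pointed metric graph $\Gamma$ has the following properties.
\begin{enumerate}[\quad(1)]
\item It has no loops and no multiple edges, and no vertex other than $o$ has degree $2$.
\item The lengths $\ell_e$ are linearly independent over $\Q$.
\end{enumerate}
\end{assumption}

Apart from the marked vertex, this is the class of graphs considered by Gutkin and Smilansky \cite{GS}. Vertices of degree $2$ are excluded because \eqref{eig} does not see them.

The problem \eqref{eig} defines a self-adjoint operator in $L^2(\Gamma)$ with discrete spectrum, see e.g.\ \cite{Kbook}. Let $(\phi_j)$ be an orthonormal basis of real eigenfunctions.

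\begin{definition}[Spectral data]
The \emph{spectral data} of $(\Gamma,q)$ are the measure $\sum_j\phi_j(o)^2\delta_{\lambda_j}$ or, equivalently, the \emph{Weyl function}
\[
m(\lambda)=\sum_j\frac{\phi_j(o)^2}{\lambda_j-\lambda}.
\]
\end{definition}

By a \emph{wave} of energy $\lambda$ we mean a function $\psi\in C(\Gamma)$ that solves $-\partial_x^2\psi+q\psi=\lambda\psi$ on the edges and has $\partial\psi(v)=0$ for $v\ne o$. If $\lambda$ is not an eigenvalue, the waves are the multiples of the resolvent kernel with pole at $o$, and they satisfy
\begin{equation}\label{weyl}
\psi(o)=-m(\lambda)\,\partial\psi(o).
\end{equation}

The first theorem recovers the graph. The second, which is the main result, recovers the potential.

\begin{main}\label{T1}
Let $\Gamma,\Gamma'$ be pointed metric graphs satisfying Assumption \ref{A}, with potentials $q,q'$. If $(\Gamma,q)$ and $(\Gamma',q')$ have the same spectral data, then there is an isomorphism of graphs $\Phi:\Gamma\to\Gamma'$ that preserves the edge lengths and maps $o$ to $o'$.
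\end{main}

\begin{main}\label{T2}
In the situation of Theorem \ref{T1}, identify $\Gamma'$ with $\Gamma$ by $\Phi$. If $q=q'$ in some neighbourhood of $V$, then $q=q'$ almost everywhere on $\Gamma$.
\end{main}

For instance, among pairs $(\Gamma,q)$ with $q$ supported away from the vertices, one scalar function determines both the graph and the potential. No smallness, smoothness, symmetry or genericity of $q$ is needed.

\begin{remark*}
Two other kinds of data reduce to $m$. If a half-line with zero potential is attached at $o$, its reflection coefficient $\varrho$ satisfies $km(k^2)=i(1+\varrho(k))/(1-\varrho(k))$. So both theorems hold for scattering data on one lead.

Next, fix $\Gamma$ and consider the spectrum of \eqref{eig} together with the spectrum for the Dirichlet condition at $o$, counted with multiplicity. After common points are cancelled, they are the poles and the zeros of the meromorphic Herglotz function $m$. These determine $m$, since $m(-\kappa^2)\sim(\kappa\deg o)^{-1}$ as $\kappa\to\infty$. So Theorem \ref{T2} is also a two-spectra theorem.
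\end{remark*}

\subsection{Earlier results and related problems}

Trees were treated by Belishev \cite{Bel}, Brown and Weikard \cite{BW}, Yurko \cite{Y05}, and Avdonin and Kurasov \cite{AK}, with data at all leaves or at all leaves but one. The reconstruction of general graphs from boundary data is the goal of the eikonal algebra programme \cite{BelW,BelK}. The recent paper \cite{ALLNO} observes that the known results concern almost exclusively trees and periodic lattices.

There are several results on potentials in the presence of cycles. Kurasov \cite{K09} recovered the potential on a graph with one cycle from the Weyl matrix of the boundary, under a non-resonance condition; see also \cite{AE}. Yurko \cite{Y10} allowed arbitrary compact graphs, and used a family of spectra which includes auxiliary problems associated with the cycles and grows with the graph. Kurasov's magnetic boundary control \cite{K23,Kbook} uses the dependence of the data on magnetic fluxes through the cycles. In some examples it succeeds from a single vertex. On equilateral lattices, potentials that are symmetric on every edge are determined by the Dirichlet-to-Neumann map or the scattering matrix \cite{AIKM,WYB}, and the method of \cite{BILL} was applied to perturbed equilateral lattices in \cite{BEILL}. To our knowledge, Theorem \ref{T2} is the first uniqueness result for an infinite-dimensional class of nonsmooth potentials in which the topology is unrestricted and the amount of data does not grow with the graph.

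For $q=0$, the spectrum determines a graph with rationally independent lengths by the theorems of Gutkin and Smilansky \cite{GS} and Kurasov and Nowaczyk \cite{KN}; for scattering data see \cite{GS,KoS}. Theorem \ref{T1} is a pointed variant of these results, proved in the same spirit. Such arguments read off the leading singularities of the wave, which do not see the potential.

From \cite{BILL} we take two ideas: the absence of cancellation at a unique nearest point (Lemma 3.5 there), and the use of both the maximum and the minimum of a height function (Proposition 1.8 there). Treating the phases $\ee^{ik\ell_e}$ as independent variables goes back to Barra and Gaspard \cite{BG}. The passage from many approximate solutions to one finitely supported solution is related to the description of the jumps of the density of states in \cite{KLS}. In that step we use the random partition of \cite{CKR}.

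\subsection{Examples}

\begin{example}
Every connected simple graph without vertices of degree $2$ satisfies Assumption \ref{A} for almost every $\ell$ and for every $o$. This covers the complete graphs on at least four vertices and the skeleta of convex polyhedra. It also covers finite connected pieces of the square, hexagonal and Kagome lattices, with pendant edges attached at the vertices of degree $2$.
\end{example}

\begin{example}
Rational independence cannot simply be dropped, and loops cannot be allowed. One may exchange the potentials on two pendant edges of equal length at the same vertex, or reflect the potential on a loop. Neither operation changes the data at a vertex that it fixes, cf.\ \cite{KSt}.
\end{example}

\begin{example}\label{ex3}
On every simple metric graph with a cycle, there are two different potentials, smooth on each edge, that have the same spectral data at \emph{every} vertex. Hence the hypothesis of Theorem \ref{T2} cannot be omitted. The mechanism is the resonance excluded in \cite{K09}.

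On $[0,l]$, put $\varphi(x)=(2/l)^{1/2}\sin(\pi x/l)$ and $a=2\pi^2/l^3$. For $b>0$ let
\[
\theta(x)=1+(b-1)\int_0^x\varphi^2,\qquad q_b=-\pi^2/l^2-2\partial_x^2\log\theta .
\]
This is a standard isospectral deformation \cite{PT}. If $u$ solves the equation with potential $q_1$ at energy $\lambda\ne0$, then
\[
u-(b-1)\lambda^{-1}\theta^{-1}\varphi\,(u\,\partial_x\varphi-\varphi\,\partial_xu)
\]
solves it with potential $q_b$ and has the same values at $0$ and $l$. The derivatives pointing into the edge change by $-a(b-1)u(0)/\lambda$ and $-a(b^{-1}-1)u(l)/\lambda$, respectively.

Orient the cycle, and on each of its edges choose $b_e>1$ with $a_e(b_e-b_e^{-1})=1$. Put $q=q_{b_e}$ and $q'=q_{1/b_e}$ on these edges, and $q=q'=0$ elsewhere. For consecutive edges $e,f$, the number $a_e(b_e^{-1}-1)+a_f(b_f-1)$ is unchanged when $b_e$ and $b_f$ are inverted. Thus the two Dirichlet-to-Neumann matrices on $V$ coincide, and so do the resolvent kernels on $V\times V$. Finally $q\ne q'$, because $\partial_xq_b(0)=-4a(b-1)$.
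\end{example}

We do not know whether a few additional observation points would determine a generic potential without any knowledge near the vertices.

\medskip
Section \ref{S2} sets up the algebraic description of free waves and proves a decomposition lemma for graphs. In Section \ref{S3} we show that a finite set of reflectors is always visible. Section \ref{S4} reduces the inverse problem to this statement and contains the proofs of the two theorems.

\section{Preliminaries}\label{S2}

From now on $\Gamma$ satisfies Assumption \ref{A}. Let $\cR=\C[z_e^{\pm1}:e\in E]$ be the ring of Laurent polynomials and $\cK$ its field of fractions. The variable $z_e$ stands for $\ee^{ik\ell_e}$. The \emph{level} of a monomial $z^n$, $n\in\Z^E$, is the number $n\cdot\ell$. For $R\in\cR$, let $\spec R$ be the set of levels of the monomials of $R$. The \emph{width} of $R\ne0$ is $\max\spec R-\min\spec R$.

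Distinct monomials have distinct levels. Therefore $\max\spec$, $\min\spec$ and the width are additive under multiplication, and a polynomial of width zero is a multiple of a monomial.

For $u\in\cK^V$ and $e=\{v,w\}$, define the \emph{amplitude}
\[
\alpha_{e,v}(u)=\frac{u(v)-z_eu(w)}{1-z_e^2},\qquad\text{so that}\quad u(v)=\alpha_{e,v}+z_e\alpha_{e,w}.
\]
The free solution on $e$ with vertex values $u$ is $\alpha_{e,v}\ee^{ikx}+z_e\alpha_{e,w}\ee^{-ikx}$, where $x$ is measured from $v$. For $P\subseteq E$, define the symmetric matrix $\Lambda_P$ by
\[
(\Lambda_Pu)(v)=\sum_{e=\{v,w\}\in P}(\alpha_{e,v}-z_e\alpha_{e,w})=\sum_{e=\{v,w\}\in P}\frac{(1+z_e^2)u(v)-2z_eu(w)}{1-z_e^2}.
\]
Thus $ik\Lambda_Eu$ is the vector of derivative sums of the free solution. We set
\[
\Lambda=\Lambda_E+\tfrac12\delta_o\delta_o^T,\qquad g=\Lambda^{-1}\delta_o\in\cK^V .
\]
The block of an edge has the constant eigenvectors $(1,\pm1)$ and the eigenvalues $(1\mp z_e)/(1\pm z_e)$. Hence $\Lambda$ has positive definite real part in the open unit polydisc, and $g$ is holomorphic there. The vector $g$ consists of the vertex values of a free wave. The term $\frac12\delta_o\delta_o^T$ only changes the normalization of this wave, and it spares us a degeneracy at $o$.

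Differentiating $g(o)=\delta_o^T\Lambda^{-1}\delta_o$ gives
\begin{equation}\label{deriv}
z_e\,\partial_{z_e}g(o)=4z_e\,\alpha_{e,v}(g)\,\alpha_{e,w}(g),\qquad e=\{v,w\}.
\end{equation}
Write $g(o)=\sum_nc_nz^n$ for the Taylor series at $0$, and let $\mathcal N=\{n:c_n\neq0\}$. Throughout the paper, paths have no repeated vertices, while walks are arbitrary.

\begin{lemma}[Echoes]\label{echo}
Every $n\in\mathcal N$ is the vector of edge multiplicities of a closed walk from $o$. If $\gamma$ is a path from $o$ with last edge $e$, then $2\cdot1_\gamma+2j\cdot1_e\in\mathcal N$ for all integers $j\geqslant0$.
\end{lemma}
\begin{proof}
Let $D_v=\deg v+\frac12\delta_o(v)$, so that $D_v\ne2$ for all $v$. The equation $\Lambda g=\delta_o$ reads
\begin{equation}\label{scatter}
D_v\,g(v)=\delta_o(v)+2\sum_{e=\{v,w\}}z_e\alpha_{e,w},\qquad \alpha_{e,v}=g(v)-z_e\alpha_{e,w}.
\end{equation}
By iteration, $c_n$ is a sum over the closed walks from $o$ with multiplicities $n$. A nontrivial walk contributes $2/D_o^2$, multiplied by $2/D_v-1$ for each reflection at a vertex $v$ and by $2/D_v$ for each passage through $v$. None of these factors is zero. For $n=2\cdot1_\gamma+2j\cdot1_e$ there is exactly one walk.
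\end{proof}

Next we order the edges of $\Gamma$ in a way that takes care of the vertices of even degree.

\begin{definition}
A vertex is \emph{even} if it differs from $o$ and has even degree, necessarily at least $4$. For $A\subseteq E$, let $\deg_Av$ be the number of edges of $A$ at $v$. The set $A$ is \emph{unbalanced} if $\deg_Av\ne\frac12\deg v$ for every even vertex $v$. An even vertex is \emph{critical} for $A$ if $\deg_Av=\frac12\deg v-1$.
\end{definition}

Let $V_4$ be the set of even vertices of degree $4$. A \emph{wheel} is a pair $(C,x)$, where $C$ is a cycle with vertices in $V_4$ and $x\notin V_4$ is adjacent to all vertices of $C$. Given an orientation of the edges, we call the wheel \emph{bad} if $C$ is a directed cycle and $v\to x$ for all $v\in C$.

\begin{lemma}\label{orient}
There is an orientation without bad wheels in which every even vertex has as many incoming as outgoing edges.
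\end{lemma}
\begin{proof}
Let $U\subseteq V_4$ be a minimal set meeting the cycle of every wheel. For each $u\in U$ there is a wheel $(C_u,x_u)$ with $C_u\cap U=\{u\}$. Each of the two neighbours of $u$ on $C_u$ is adjacent to $x_u$ and to a vertex of $C_u\setminus U$, so it has at most two neighbours in $U$. By Hall's theorem we can choose neighbours $v_u$ of $u$ on $C_u$ which are distinct for distinct $u$.

The triangles $x_u\to u\to v_u\to x_u$ are edge-disjoint, and we orient them as shown. We decompose the other edges into closed trails and trails joining vertices of odd degree, and orient each trail consistently. This balances every even vertex.

Suppose that $(C,x)$ is a bad wheel, and take $u\in C\cap U$. Then $x\ne x_u$, because $u\to x$. So the only neighbours of $u$ in $V_4$ are its two neighbours on $C$, and hence $v_u\in C$. Now $v_u$ has outgoing edges to $x$, to $x_u$ and to its successor on $C$. This is impossible for a balanced vertex of degree $4$.
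\end{proof}

\begin{lemma}[Path decomposition]\label{chain}
There is a chain $\emptyset=A_0\subset A_1\subset\dots\subset A_J=E$ of unbalanced sets such that each $P_i=A_i\setminus A_{i-1}$ is a path whose interior vertices are critical for $A_{i-1}$.
\end{lemma}
\begin{proof}
It suffices to find a chain of unbalanced sets whose differences are forests. Indeed, let $A\subset A'$ be unbalanced and let $A'\setminus A$ be a forest. No leaf of this forest is critical for $A$. Take one of its edges, and prolong it within the forest as long as one of the ends is critical for $A$. We obtain a path $P$ with critical interior vertices and non-critical ends. Then $A\cup P$ is unbalanced, and we can repeat the step.

Orient the edges by Lemma \ref{orient}. Starting from $A=\emptyset$, we add forests to $A$ so that every even vertex $v$ is always in one of two states:
\begin{itemize}
\item \emph{waiting}: $A$ contains none of its outgoing edges and not all of its incoming edges;
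\item \emph{done}: $\deg_Av>\frac12\deg v$.
\end{itemize}
Such a set $A$ is unbalanced. Call the edges outside $A$ \emph{unused}. The critical vertices are the waiting vertices with exactly one unused incoming edge. Let $Z$ be the set of even vertices with $\deg_Av=0$. Call a vertex \emph{ready} if it lies outside $Z$ and has an unused outgoing edge. Critical vertices are ready, since their degree is at least $4$.

Let $A\ne E$. We claim that some vertex is ready. Otherwise every unused edge starts in $Z$. Then $Z\ne\emptyset$, and no edge enters $Z$ from outside. As the orientation is balanced on $Z$, no edge leaves $Z$ either. This contradicts connectedness, since $o\notin Z$.

Suppose first that some ready vertex $v$ has no unused outgoing edge ending at a critical vertex. Add all unused outgoing edges of $v$, which form a star. If $v$ was waiting, it is now done. All other even vertices keep their state.

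Suppose next that there is no such $v$. Then critical vertices exist. In the directed graph that they induce, all out-degrees are at least one and all in-degrees are at most one. So this graph is a disjoint union of directed cycles. Let $C$ be one of them. Every $v\in C$ has $\frac12\deg v-1\geqslant1$ further out-neighbours, and these are not critical.

If all these out-neighbours were the same vertex $x$, then $C$ would lie in $V_4$. Also $x\notin V_4$, because $x$ would have at least three incoming edges. So $(C,x)$ would be a bad wheel. Hence there are an edge $\{u,v\}$ of $C$ and non-critical vertices $x\ne y$ with $u\to x$ and $v\to y$. Add the path $x,u,v,y$. Then $u$ and $v$ are done, and all other even vertices keep their state.
\end{proof}

\section{Linearized Equation}\label{S3}

Let $r_{e,v}\in\cR$ be given for every edge $e$ and each of its ends $v$, and let $t_e\in\cR$ be given for every edge. For $e=\{v,w\}$ define the quadratic form
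\[
Q_e(u)=r_{e,v}\,\alpha_{e,v}(u)^2+r_{e,w}\,\alpha_{e,w}(u)^2+2t_ez_e\,\alpha_{e,v}(u)\,\alpha_{e,w}(u).
\]
We put $Q_P=\sum_{e\in P}Q_e$, and use the same symbols for the associated symmetric bilinear forms. The subject of this section is the equation
\begin{equation}\label{lin}
Q_E(g)=0\qquad\text{in }\cK.
\end{equation}
One may think of a monomial of level $2x$ in $r_{e,v}$ as a weak reflector on $e$ at distance $x$ from $v$. By \eqref{deriv}, $t_e$ represents a change of phase along $e$. Equation \eqref{lin} says that these perturbations are invisible from $o$ to first order.

\begin{definition}
The pair $(r,t)$ is \emph{admissible with shift} $\tau\in\R$ if, for all $e$ and $v\in e$,
\[
\tau+\spec r_{e,v}\subset(0,2\ell_e),\qquad t_e\in\C,\qquad \tau t_e=0 .
\]
\end{definition}

We begin with the case of a single path.

\begin{lemma}\label{path}
Let $P$ be a path with vertex set $W$, and let $p\in W$. Let $Y=\operatorname{diag}(Y_v)_{v\in W}$, where $Y_v=0$ at the interior vertices and $Y_v\in\R\setminus\{\pm1\}$ at the ends. Then $\Lambda_P+Y$ is invertible on $\cK^W$. Put $\chi=(\Lambda_P+Y)^{-1}\delta_p$.

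Let $(r,t)$ be an admissible pair on $P$ with shift $\tau$, and let $H\in\cR$, all depending only on the variables $z_e$, $e\in P$. Let $\kappa\in\C$ satisfy $\tau\kappa=0$. If
\[
Q_P(\chi)+\kappa\chi(p)+H=0,
\]
then $r=0$.
\end{lemma}
\begin{proof}
Substitute $z_e=\exp(-\sigma\ell_e)$ and let $\sigma\to\pm\infty$. The matrix $\Lambda_P+Y$ tends to the invertible matrix $\operatorname{diag}(Y_v\pm\deg_Pv)$. So $\chi$ exists, stays bounded, and $\chi(p)\to(Y_p\pm\deg_Pp)^{-1}$.

The amplitudes $\alpha_{e,v}(\chi)$ are bounded as $\sigma\to+\infty$, and the products $z_e\alpha_{e,v}(\chi)$ are bounded as $\sigma\to-\infty$. By admissibility, $\ee^{-\sigma\tau}Q_P(\chi)\to0$ in both limits. Hence $\ee^{-\sigma\tau}H\to-\kappa(Y_p\pm\deg_Pp)^{-1}$. A linear combination of real exponentials with finite limits at both ends is constant. Therefore $\kappa=0$ and $H=0$, so $Q_P(\chi)=0$.

The vertex $p$ divides $P$ into one or two arms. Consider an arm $p=v_0,v_1,\dots,v_j$ with edges $e_i=\{v_{i-1},v_i\}$. Let $X_i=z_{e_1}\cdots z_{e_i}$, let $x_i$ be the level of $X_i$, and let $\rho=(1-Y_{v_j})/(1+Y_{v_j})\neq0$. As in \eqref{scatter}, the equation for $\chi$ says that waves pass the interior vertices of the arm unchanged and are reflected at $v_j$ with coefficient $\rho$. Thus
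\[
\alpha_{e_i,v_{i-1}}=\frac{\chi(p)X_{i-1}}{1+\rho X_j^2},\qquad \alpha_{e_i,v_i}=\frac{\chi(p)\rho X_j^2X_i^{-1}}{1+\rho X_j^2}.
\]
The arm contributes $\chi(p)^2L/(1+\rho X_j^2)^2$ to $Q_P(\chi)$, where
\[
L=\sum_i r_{e_i,v_{i-1}}X_{i-1}^2+\rho^2\sum_i r_{e_i,v_i}X_j^4X_i^{-2}+2\rho X_j^2\sum_it_{e_i}.
\]
After adding $\tau$, the levels of these terms lie in the sets
\[
(2x_{i-1},2x_i),\qquad(4x_j-2x_i,\,4x_j-2x_{i-1}),\qquad\{2x_j\},
\]
respectively. These sets are pairwise disjoint and contained in $(0,4x_j)$.

The denominators of two arms involve disjoint sets of variables, so they are coprime. Hence $Q_P(\chi)=0$ implies that $(1+\rho X_j^2)^2$ divides $L$ on each arm. This divisor has width $4x_j$, while a nonzero $L$ would have smaller width. So $L=0$, and the disjointness of the levels gives $r=0$.
\end{proof}

To isolate one path of $\Gamma$, we introduce auxiliary lengths. Take $P_1,\dots,P_J$ from Lemma \ref{chain}. Let $s_1,\dots,s_J$ be a strictly monotone sequence of real numbers, linearly independent over the field $\Q(\ell_e:e\in E)$. Write $s(e)=s_j$ for $e\in P_j$. Fix an index $i$, let $P=P_i$, let $W$ be the vertex set of $P$, and let $U=V\setminus W$. Define
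\[
\omega_e=\ell_e\,(s_i-s(e)),\qquad Y_v=\tfrac12\delta_o(v)+\sum_{e\ni v,\ e\notin P}\sgn\omega_e .
\]
The numbers $\omega_e$ vanish on $P$ and are rationally independent off $P$. By Lemma \ref{chain} at the even vertices, and by parity at the others,
\begin{equation}\label{Y}
Y_v\ne0\text{ on }U,\qquad Y_v=0\text{ in the interior of }P,\qquad Y_v\ne\pm1\text{ at the ends of }P.
\end{equation}

For $R\in\cR\setminus\{0\}$, let $\|R\|$ be the maximum of $\exp(-n\cdot\omega)$ over the monomials $z^n$ of $R$. This extends to a non-Archimedean absolute value on $\cK$. Let $\cK_P$ and $\cK'$ be the fields of rational functions in the variables on $P$ and off $P$, respectively. Distinct monomials in $\cK'$ have distinct absolute values. Hence for $\|F\|\leqslant1$ there is a unique $\overline F\in\cK_P$ with $\|F-\overline F\|<1$, which we call the \emph{leading part} of $F$. The map $F\mapsto\overline F$ is a ring homomorphism. It takes elements of $\cK'$ to constants, and elements of $\cK'[z_e^{\pm1}:e\in P]$ to Laurent polynomials. From the definition of $\Lambda$,
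\begin{equation}\label{entries}
\overline{\Lambda_{vv}}=(\Lambda_P)_{vv}+Y_v,\qquad \|\Lambda_{vw}\|=\exp(-|\omega_e|)\quad\text{for }e=\{v,w\}\notin P.
\end{equation}

Let $d$ be the distance, possibly infinite, on the graph $(V,E\setminus P)$ with edge lengths $|\omega_e|$. Distinct sets of edges have distinct total lengths. So shortest paths are unique, and $W$ has a \emph{unique nearest point} $p$ from $o$. In the language of \cite{BILL}, $p$ is an extreme point of $W$.

By \eqref{Y} and \eqref{entries}, the block $\Lambda_{UU}$ is invertible. For $x\in W$, define $h_x$ by $h_x=\delta_x$ on $W$ and $\Lambda h_x=0$ on $U$. Define $h_*$ by $h_*=0$ on $W$ and $\Lambda h_*=\delta_o$ on $U$. These vectors have entries in $\cK'$, and
\begin{equation}\label{split}
g=h_*+\sum_{x\in W}g(x)h_x .
\end{equation}

\begin{lemma}[Wavefront]\label{front}
For $x\in W$ and $y\in V$ we have
\[
\|h_x(y)\|\leqslant\ee^{-d(x,y)},\qquad\|h_*(y)\|\leqslant\ee^{-d(o,y)},
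\]
and $c=h_p(o)$ satisfies $\|c\|=\ee^{-d(o,p)}$. Moreover, $\|g(x)/c\|\leqslant1$ for $x\in W$, and the leading part of $g|_W/c$ is $\chi=(\Lambda_P+Y)^{-1}\delta_p$.
\end{lemma}
\begin{proof}
The diagonal entries of $\Lambda_{UU}$ have absolute value $1$, and the other entries are smaller. Expand $\Lambda_{UU}^{-1}$ in a Neumann series in the completion of $\cK$. For $y\in U$, this writes $h_x(y)$ as a sum over the walks from $y$ to $x$ that stay in $U$ until the last step. Likewise $h_*(y)$ is a sum over the walks in $U$ from $y$ to $o$. A walk of length $D$ contributes a term of absolute value exactly $\ee^{-D}$. This proves the two bounds, which are trivial for $y\in W$.

If $o\in W$, then $p=o$ and $c=1$. Otherwise the shortest path from $o$ to $p$ meets $W$ only at $p$. It occurs in the sum for $h_p(o)$, and all other walks are strictly longer. So it cannot be cancelled, and $\|c\|=\ee^{-d(o,p)}$.

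Pairing $\Lambda g=\delta_o$ with $h_x$, and using \eqref{split} and the symmetry of $\Lambda$, we obtain
\[
\sum_{y\in W}(\Lambda h_y)(x)\,g(y)=h_x(o),\qquad x\in W.
\]
By \eqref{entries}, the leading part of the matrix of this system is $\Lambda_P+Y$, which is invertible by Lemma \ref{path}. Since $p$ is the unique nearest point, the right-hand side divided by $c$ has leading part $\delta_p$. The last claim follows from Cramer's rule.
\end{proof}

\begin{proposition}\label{visible}
The only admissible solution of \eqref{lin} is $(r,t)=0$.
\end{proposition}
\begin{proof}
Let $(r,t)$ be an admissible solution with shift $\tau$, and suppose that $r\ne0$. Choose $s_1,\dots,s_J$ as above. To a monomial $z^n$ of $r_{e,v}$ we assign the \emph{height}
\[
\eta=\sum_{f\in E}n_f\ell_f\,(s(f)-s(e))-\tau s(e).
\]
Replacing $s$ by $-s$ changes the sign of all heights. So we may assume that the maximal height $\eta^*$ is nonnegative. Let it be attained by a monomial $z^{n^*}$ belonging to an edge of $P_i$, and apply the construction above with $P=P_i$. Let $\mu\in\cK'$ be the monomial obtained from $z^{n^*}$ by deleting the variables of $P$. Then $\|\mu\|=\exp(\eta^*+\tau s_i)$.

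A monomial $z^n$ of $r_{e,v}$ of height $\eta$ satisfies
\[
\|z^n/\mu\|=\ee^{\eta-\eta^*}\|z_e\|^{\vartheta},\qquad \vartheta=(\tau+n\cdot\ell)/\ell_e\in(0,2).
\]
Consequently
\begin{equation}\label{sizes}
\|r_{e,v}/\mu\|\leqslant1\ \text{ for }e\in P,\qquad \|r_{e,v}/\mu\|<\max(1,\|z_e\|^2)\ \text{ for }e\notin P,
\end{equation}
and equality holds for at least one $r_{e,v}$ with $e\in P$. If $t\ne0$, then $\tau=0$ and $\|\mu\|\geqslant1$. Thus $\|t_e/\mu\|\leqslant1$ in all cases, and equality is possible only if $\tau=0$ and $\mu=1$.

We now estimate the edges $e=\{v,w\}\notin P$. Suppose that $\|u(y)\|\leqslant\ee^{-d(x,y)}$ and $\|u'(y)\|\leqslant\ee^{-d(x',y)}$ for all $y\in V$. The triangle inequality for $d$ gives
\[
\|\alpha_{e,v}(u)\|\leqslant\ee^{-d(x,v)}\ \text{ if }\omega_e>0,\qquad \|z_e\alpha_{e,v}(u)\|\leqslant\ee^{-d(x,w)}\ \text{ if }\omega_e<0,
\]
and similarly for $u'$. By \eqref{sizes}, each nonzero $r$-term of $Q_e(u,u')/\mu$ has absolute value strictly less than $\ee^{-d(x,x')}$. Each $t$-term is bounded by $\exp(-d(x,v)-|\omega_e|-d(w,x'))$, or by the same expression with $v$ and $w$ exchanged. So it is at most $\ee^{-d(x,x')}$, and it is less than $1$.

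Write $Q'=Q_{E\setminus P}$. Substituting \eqref{split} in \eqref{lin} gives
\[
Q_P(g)+Q'(h_*)+2\sum_{x\in W}g(x)Q'(h_*,h_x)+\sum_{x,y\in W}g(x)g(y)Q'(h_x,h_y)=0 .
\]
Divide by $\mu c^2$, and apply Lemma \ref{front} and the preceding estimates.
\begin{itemize}
\item The fourth term has leading part zero.
\item In the third term only $x=p$ contributes, and only through the $t$-terms of $Q'(h_*,h_p)/(\mu c)$. These lie in $\cK'$. So the leading part is $\kappa\chi(p)$ with $\kappa\in\C$, and $\kappa=0$ unless $\tau=0$ and $\mu=1$.
\item The first term has leading part $\overline Q_P(\chi)$, where $\overline Q_P$ is the form with coefficients $\overline{r/\mu}$ and $\overline{t/\mu}$.
\item By the equation, the second term also has absolute value at most $1$. It lies in $\cK'[z_e^{\pm1}:e\in P]$, so its leading part is a Laurent polynomial $H$.
\end{itemize}
Thus $\overline Q_P(\chi)+\kappa\chi(p)+H=0$. Let $\tau'$ be the sum of $\tau$ and the level of $\mu$. The pair $(\overline{r/\mu},\overline{t/\mu})$ is admissible on $P$ with shift $\tau'$, and $\tau'\kappa=0$. Lemma \ref{path} gives $\overline{r/\mu}=0$ on $P$. This contradicts the case of equality in \eqref{sizes}.

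Hence $r=0$. By \eqref{deriv}, equation \eqref{lin} now says that $\sum_et_en_e=0$ for all $n\in\mathcal N$. The set $\mathcal N$ spans $\R^E$ by Lemma \ref{echo}, so $t=0$.
\end{proof}

In the application, $t$ will have small width but need not be constant. Given $\delta>0$, we call a solution $(r,t)$ of \eqref{lin} an \emph{$\varepsilon$-solution} with shift $\tau$ if
\[
\tau+\spec r_{e,v}\subset[\delta,2\ell_e-\delta],\qquad \tau+\spec t_e\subset[-\varepsilon,\varepsilon]\qquad\text{for all }e\text{ and }v\in e.
\]

\begin{proposition}\label{thin}
For every $\delta>0$ there is $\varepsilon>0$ such that every $\varepsilon$-solution, with any shift, is zero.
\end{proposition}
\begin{proof}
Suppose not. The $\cK$-linear span of the $\varepsilon$-solutions is a nonzero subspace of $\cK^{3|E|}$ which shrinks as $\varepsilon$ decreases. So for all small $\varepsilon$ it equals a fixed space $X$, of dimension $j\geqslant1$. Take such an $\varepsilon<\delta/j$ and a basis $R^1,\dots,R^j$ of $X$ consisting of $\varepsilon$-solutions, with shifts $\tau_1,\dots,\tau_j$. Let $T$ be the $j\times|E|$ matrix of their $t$-components. If we add the shifts of the rows involved, the levels of an $i\times i$ minor of $T$ lie in $[-i\varepsilon,i\varepsilon]$.

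Suppose that $T$ has rank $i<j$, and say its first $i$ rows are independent. Then a combination of $R^1,\dots,R^{i+1}$, whose coefficients are signed $i\times i$ minors of $T$, is nonzero and has $t=0$. It is admissible with shift $\tau_1+\dots+\tau_{i+1}$, contrary to Proposition \ref{visible}.

So there is a set $I$ of $j$ of the $t$-coordinates such that the projection $X\to\cK^I$ is bijective. Let $R=(r,t)\in X$ be the preimage of a coordinate vector. Both $I$ and $R$ can be fixed independently of $\varepsilon$. By Cramer's rule $\Delta R=\sum_a\Delta_aR^a$, where $\Delta\neq0$ is the minor of $T$ with columns $I$ and the $\Delta_a$ are cofactors.

The denominator of each entry of $R$, written in lowest terms, divides $\Delta$. So it has width at most $2j\varepsilon$. As $\varepsilon$ is arbitrarily small, the entries of $R$ lie in $\cR$. Comparing the extreme levels in $\Delta R=\sum_a\Delta_aR^a$, we find
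\[
\spec t_e\subset[-2j\varepsilon,2j\varepsilon],\qquad\spec r_{e,v}\subset[\delta-2j\varepsilon,\,2\ell_e-\delta+2j\varepsilon].
\]
Letting $\varepsilon\to0$ shows that $R$ is admissible with shift $0$. Since $R\ne0$, this contradicts Proposition \ref{visible}.
\end{proof}

\section{The Inverse Spectral Problem}\label{S4}

We first show that an asymptotic relation between functions of exponential type forces an exact relation between Laurent polynomials. We then derive such an asymptotic relation from the equality of the spectral data.

\subsection{Reduction to finite sets}

We write $\widehat h(k)=\int\ee^{ikx}h(x)\,dx$. An entire function \emph{has spectrum in} a compact interval $I$ if it is the Fourier transform of a distribution supported in $I$. For a matrix $B$ over $\cR$, let $B(k)$ be its value at $z_e=\ee^{ik\ell_e}$. We use the following classical fact \cite{Koo}: if $F\not\equiv0$ is entire of exponential type and bounded on $\R$, then
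\begin{equation}\label{logint}
\int_\R\frac{\big|\log|F(k)|\big|}{1+k^2}\,dk<\infty .
\end{equation}

\begin{lemma}\label{finite}
Let $B$ be a matrix over $\cR$ with $M$ columns. Let $F=(F_1,\dots,F_M)\not\equiv0$, where $F_i$ has spectrum in $I_i$. Suppose that
\[
|B(k)F(k)|=o(|F(k)|)\qquad\text{as }k\to\pm\infty .
\]
Then for every $\varepsilon>0$ there are $\tau\in\R$ and $R\in\cR^M\setminus\{0\}$ such that $BR=0$ and $\tau+\spec R_i\subset I_i+[-2\varepsilon,2\varepsilon]$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that the conclusion fails for some $\varepsilon$. Put $\tilde I_i=I_i+[-2\varepsilon,2\varepsilon]$ and $\mathcal H=\bigoplus_iL^2(\tilde I_i)$, regarded as a subspace of $L^2(\R;\C^M)$. In this proof $\|\cdot\|$ is the $L^2$-norm. Write $B=\sum_\nu B_\nu z^\nu$ and let $\mathcal Bh=\sum_\nu B_\nu h(\cdot-\nu\cdot\ell)$, so that $\widehat{\mathcal Bh}=B\widehat h$.

\smallskip
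\emph{Step 1. There are finite unions of intervals $\Omega$, of arbitrarily small measure, such that}
\begin{equation}\label{apriori}
\|h\|\leqslant C_\Omega\big(\|\mathcal Bh\|+\|h\|_{L^2(\Omega)}\big),\qquad h\in\mathcal H.
\end{equation}
Let $I$ be a bounded interval containing all $\tilde I_i$. Let $S\ni0$ be a finite set containing the differences of the exponents $\nu$. Put $\Box_L=[-L,L]^E\cap\Z^E$, with $L$ so large that $S\subset\Box_L$. Divide $\R$ into equal intervals, called cells, that are shorter than $|n\cdot\ell|$ for all $n\in\Box_{3L}\setminus\{0\}$. Order the cells meeting $I+\Box_{2L}\cdot\ell$ uniformly at random. For $x\in I+S\cdot\ell$, let $\pi(x)$ be the point of $x+\Box_L\cdot\ell$ that lies in the earliest cell. Set
\[
\Omega=\{x\in I:\ \pi(x)\ne\pi(x+\sigma\cdot\ell)\text{ for some }\sigma\in S\}.
\]
This is a finite union of intervals, since $\pi(x)-x$ is a step function.

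For $x\in I$ and $\sigma\in S$, the points $x+n\cdot\ell$ with $n\in\Box_L\cup(\Box_L+\sigma)$ lie in distinct cells. With probability $1-O(1/L)$ the earliest of them has $n\in\Box_L\cap(\Box_L+\sigma)$, and then $\pi(x)=\pi(x+\sigma\cdot\ell)$. So we can fix an ordering for which $|\Omega|=O(1/L)$.

Let $h\in\mathcal H$ vanish on $\Omega$. For $y\in\R$ define $R^y=\sum h(y+n\cdot\ell)z^n\in\cR^M$, where the sum is over those $n$ with $y+n\cdot\ell\in I$ and $\pi(y+n\cdot\ell)=y$. All such $n$ lie in $\Box_L$. For fixed $x$, the map $\pi$ takes a single value on the points $x-\nu\cdot\ell$ at which $h\ne0$. If $|\cdot|$ denotes the Euclidean norm of the coefficients, it follows that
\[
\|h\|^2=\int|R^y|^2\,dy,\qquad\|\mathcal Bh\|^2=\int|BR^y|^2\,dy .
\]
The vector $R^y$ lies in the space of all $R$ with exponents in $\Box_L$ and $y+\spec R_i\subset\tilde I_i$. By our supposition, $B$ is injective on this finite-dimensional space. Only finitely many such spaces occur as $y$ varies. Hence $\|h\|\leqslant C\|\mathcal Bh\|$. For general $h\in\mathcal H$, apply this to $h1_{\R\setminus\Omega}$ to obtain \eqref{apriori}.

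\smallskip
\emph{Step 2. A large space of test functions.} Multiply $F$ by the Fourier transform of a nonzero smooth function supported in $[-\varepsilon,\varepsilon]$. The hypothesis on $BF$ is preserved, and $F$ is now rapidly decreasing. For even $N$, let $X_N$ be the space of all $h$ with
\[
\widehat h(k)=p(u)\Big(\frac{\sin u}{u}\Big)^NF(k),\qquad u=\varepsilon k/N,
\]
where $p$ is a polynomial of degree at most $N/2$. These functions are smooth and belong to $\mathcal H$, and $\dim X_N>N/2$. We claim that there is an absolute constant $K$ such that, for each $j$ and all sufficiently large $N$,
\begin{equation}\label{bern}
\|\partial_x^jh\|\leqslant2(KN/\varepsilon)^j\|h\|,\qquad h\in X_N .
\end{equation}

Let $\langle p\rangle=\exp\int_0^1\log|p(u)|\,du$. There is $C_0\geqslant1$ such that $1+|\zeta|\leqslant C_0\langle u-\zeta\rangle$ for all $\zeta\in\C$. Factoring $p$, we get $|p(u)|\leqslant(C_0|u|)^{N/2}\langle p\rangle$ for $|u|\geqslant1$. With $K=16C_0$ and $N\geqslant2j+2$, it follows that
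\[
\int_{|u|>K}|u|^{2j}|\widehat h|^2\,du\leqslant C_{j,F}\,16^{-N}\langle p\rangle^2 .
\]
On the other hand, let $F_i\not\equiv0$. By \eqref{logint}, $\int_0^1\log|F_i(Nu/\varepsilon)|\,du=o(N)$. Jensen's inequality then gives, for large $N$,
\[
\int_0^1|\widehat h|^2\,du\geqslant\langle p\rangle^2(\sin1)^{2N}\ee^{-o(N)}\geqslant4^{-N}\langle p\rangle^2 .
\]
These two estimates and Plancherel's theorem imply \eqref{bern}.

\smallskip
\emph{Step 3. Counting dimensions.} Fix $\Omega$ as in Step 1 with $|\Omega|\leqslant\varepsilon/(24KM)$. Fix $\theta>0$ with $2C_\Omega\theta<1$, and $j$ with $2^{1-j}\leqslant\theta$.

Choose $k_0$ such that $|BF|\leqslant\theta|F|/2$ for $|k|>k_0$. The part of $\mathcal B$ with frequencies $|k|\leqslant k_0$ is a compact operator on $\mathcal H$, so it has norm at most $\theta/2$ on a subspace of finite codimension. Hence $\|\mathcal Bh\|\leqslant\theta\|h\|$ on a subspace of $X_N$ whose codimension is bounded independently of $N$.

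Cut $\Omega$ into $|\Omega|/\rho+O(1)$ intervals of length at most $\rho=j\varepsilon/(6KN)$. Require that $h,\dots,\partial_x^{j-1}h$ vanish at their left endpoints. These are at most $N/4+O(1)$ linear conditions. By Taylor's formula, the bound $j!\geqslant(j/3)^j$ and \eqref{bern}, they imply
\[
\|h\|_{L^2(\Omega)}\leqslant\frac{\rho^j}{j!}\|\partial_x^jh\|\leqslant2^{1-j}\|h\|\leqslant\theta\|h\| .
\]
For large $N$, some nonzero $h\in X_N$ satisfies both sets of conditions. This contradicts \eqref{apriori}.
\end{proof}

\subsection{Determination of the graph and the potential}

We recall some standard facts \cite{Mar}. Let $\mathsf c,\mathsf s$ be the solutions of $-\partial_x^2u+qu=k^2u$ with Cauchy data $(1,0)$ and $(0,1)$ at the left end of an interval of length $l$. At the right end, the four functions $\mathsf c,\mathsf s,\mathsf c_x,\mathsf s_x$ of $k$ have spectrum in $[-l,l]$. They satisfy
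\begin{equation}\label{asym}
\mathsf c,\ \mathsf s_x=\cos kl+o(1),\qquad k\mathsf s,\ -\mathsf c_x/k=\sin kl+o(1)
\end{equation}
as $k\to\infty$ in a horizontal strip. By the Borg--Marchenko theorem, they determine $q\in L^1$ on the interval.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $k=\kappa+i$ with $\kappa\to+\infty$. Let $\psi$ be the wave of energy $k^2$ with $\partial\psi(o)=-1$, so that $\psi(o)=m(k^2)$. By \eqref{asym},
\[
(\Lambda(k)+o(1))\,\psi|_V=\big(i/k+m(k^2)/2\big)\delta_o .
\]
The matrices $\Lambda(k)^{-1}$ are uniformly bounded on this line. Hence
\[
\frac{2km(k^2)}{2i+km(k^2)}=\sum_nc_n\ee^{-n\cdot\ell}\ee^{i\kappa\,n\cdot\ell}+o(1),
\]
and the series converges absolutely. Taking mean values in $\kappa$ against exponentials, we see that $m$ determines the set $\Sigma=\{n\cdot\ell:n\in\mathcal N\}$.

By Lemma \ref{echo}, the lengths form a basis of the $\Q$-span $X$ of $\Sigma$. By the same lemma, the closed convex cone generated by $\Sigma$ in $X\otimes_\Q\R$ is the positive orthant of this basis. Its extreme rays determine the lines $\Q\ell_e$. A closed walk has even total multiplicity at every vertex, so $2\ell_e$ is the least positive element of $(\Sigma-\Sigma)\cap\Q\ell_e$. We may therefore identify $E'$ with $E$ so that $\ell'=\ell$ and $\mathcal N'=\mathcal N$.

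For an edge $e$, consider the sets $\supp n$ with $n\in\mathcal N$ and $n_e\ne0$. By Lemma \ref{echo}, the minimal ones are exactly the edge sets of the paths from $o$ with last edge $e$. Applying this to all initial segments, we see that a sequence of edges is a path from $o$ in $\Gamma$ if and only if it is a path from $o'$ in $\Gamma'$.

A set $T\subseteq E$ is a spanning tree if and only if it is maximal with the following property: each of its edges is the last edge of exactly one path from $o$ within $T$. So a spanning tree $T$ of $\Gamma$ is also a spanning tree of $\Gamma'$. Matching the endpoints of the paths in $T$ defines an isomorphism $\Phi$ of the two rooted trees.

It remains to check that the paths determine the ends $v,w$ of an edge $e\notin T$. If neither end is an ancestor of the other, then two paths in $T\cup\{e\}$ have last edge $e$. Without that edge, they are the paths in $T$ to $v$ and to $w$. If $v$ is an ancestor of $w$, there is only one such path, and it determines $v$. As the graph is simple, $v$ is not the parent of $w$. So the edges of $T$ that prolong this path are exactly the edges of $T$ at $w$. They determine $w$, because $T$ has at least two edges. Thus $\Phi$ is an isomorphism of the graphs.
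\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $0<\delta<\frac12\min_e\ell_e$ such that $q=q'$ within distance $\delta$ of $V$. Suppose that $q\ne q'$. Identify each edge $e=\{v,w\}$ with $[0,\ell_e]$, with $v$ at $0$. For $k\ne0$, describe a solution $\psi$ on $e$ by the vector $\xi(x)=(\alpha(x),\beta(x))^T$, where
\[
\psi=\alpha\ee^{ikx}+\beta\ee^{-ikx},\qquad\partial_x\psi=ik(\alpha\ee^{ikx}-\beta\ee^{-ikx}).
\]
The Wronskian of two solutions is $-2ik\det(\xi,\xi')$. Let $T_e(k)$ be the matrix that takes $\xi(\delta)$ to $\xi(\ell_e-\delta)$. In terms of the fundamental solutions on $[\delta,\ell_e-\delta]$,
\[
T_e^{11}=\tfrac12\ee^{-ik(\ell_e-2\delta)}\Big(\mathsf c+\mathsf s_x+ik\mathsf s+\frac{\mathsf c_x}{ik}\Big),\qquad
T_e^{21}=\tfrac12\ee^{ik\ell_e}\Big(\mathsf c-\mathsf s_x+ik\mathsf s-\frac{\mathsf c_x}{ik}\Big),
\]
while $T_e^{22}(k)=T_e^{11}(-k)$ and $T_e^{12}(k)=T_e^{21}(-k)$. We have $\det T_e=1$, and $T_e$ tends to the identity as $k\to\pm\infty$. Define $T_e'$ in the same way for $q'$, and let $F$ be the vector of all entries of the matrices
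\[
k(T_e'-T_e)=\begin{pmatrix}a_e&b_e\\c_e&d_e\end{pmatrix},\qquad e\in E.
\]
Then $F\not\equiv0$ by the Borg--Marchenko theorem. The functions $a_e,b_e,c_e,d_e$ have spectra in
\begin{equation}\label{spectra}
[-2\ell_e,0],\qquad[-2\ell_e+2\delta,-2\delta],\qquad[2\delta,2\ell_e-2\delta],\qquad[0,2\ell_e],
\end{equation}
respectively. From $\det T_e'=\det T_e$ we obtain
\begin{equation}\label{rel1}
a_e+d_e=o(|F|)\qquad\text{as }k\to\pm\infty .
\end{equation}

A wave is described by the vectors $\xi_e=\xi(\delta)$, $e\in E$. They are subject to $2|E|-1$ linear conditions, namely continuity and $\partial\psi(v)/(ik)=0$ for $v\ne o$. Let $(\xi_e)$ be the solution formed by the signed maximal minors of this system. It is holomorphic in $k\ne0$. For the zero potential the coefficients of the system belong to $\cR$, and we obtain vectors $\xi_e^0=(\alpha_e^0,\beta_e^0)^T$ over $\cR$. By \eqref{asym}, the vectors for $q$ and $q'$ satisfy
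\[
\xi_e=\xi_e^0+o(1),\qquad\xi_e'=\xi_e^0+o(1)\qquad\text{as }k\to\pm\infty .
\]
Free waves of a non-real energy form a one-dimensional space, so the free system has full rank over $\cK$. It follows that, for some nonzero $f\in\cK$,
\begin{equation}\label{prop}
\alpha_e^0=f\,\alpha_{e,v}(g),\qquad\beta_e^0=f\,z_e\alpha_{e,w}(g),\qquad e\in E.
\end{equation}

Let $\psi,\psi'$ be the waves given by $(\xi_e)$ and $(\xi'_e)$. For non-real $k^2$, the expression $\psi\,\partial\psi'-\psi'\partial\psi$ vanishes at every vertex. At $o$ this follows from \eqref{weyl} and $m=m'$. So the increments of the Wronskian along the edges add up to zero. The Wronskian is constant on $[0,\delta]$ and on $[\ell_e-\delta,\ell_e]$, and $\det(\xi_e,\xi_e')=\det(T_e\xi_e,T_e\xi_e')$. Therefore
\[
\sum_e\det\big(T_e\xi_e,\,(T_e'-T_e)\xi_e'\big)=0 .
\]
By continuity this holds for all real $k\ne0$, and so
\begin{equation}\label{rel2}
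\sum_e\Big(c_e(\alpha_e^0)^2-b_e(\beta_e^0)^2+(d_e-a_e)\alpha_e^0\beta_e^0\Big)=o(|F|)\qquad\text{as }k\to\pm\infty .
\end{equation}

Let $0<\varepsilon<\delta/2$, and apply Lemma \ref{finite} to the system \eqref{rel1}, \eqref{rel2}. We obtain $\tau\in\R$ and Laurent polynomials $\tilde a_e,\tilde b_e,\tilde c_e,\tilde d_e$, not all zero, for which the left-hand sides vanish identically. Their levels, shifted by $\tau$, lie within $2\varepsilon$ of the intervals \eqref{spectra}. Since $\tilde a_e=-\tilde d_e$, we have $\tau+\spec\tilde d_e\subset[-2\varepsilon,2\varepsilon]$. By \eqref{prop}, the polynomials
\[
r_{e,v}=\tilde c_e,\qquad r_{e,w}=-z_e^2\,\tilde b_e,\qquad t_e=\tilde d_e
\]
form a nonzero $2\varepsilon$-solution of \eqref{lin}. For small $\varepsilon$ this contradicts Proposition \ref{thin}. Hence $q=q'$.
\end{proof}

\end{document}
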